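# Optimal Finite-Dimensional Bounds on $\mathbb Z_m$ and Binary LDPC Codes with Belief Propagation Decoders

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper determines how tightly $k$ real noise measures can bracket a symmetric memoryless channel between a worse and a better channel, when the comparison must hold for every code. For $\mathbb Z_m$ inputs, the smallest possible capacity gap is $\exp(-\Theta(k^{1/(2m-2)}))$, whereas channel degrading and upgrading achieve only a power law. For binary inputs, the gap is $\exp(-\pi\sqrt{2k}+O(\log k))$, and it is achieved by moment classes that contain an exact worst channel and an exact best channel. The one-dimensional non-iterative bound of Wang, Kulkarni, and Poor is the case $k=1$. For every binary low-density parity-check (LDPC) ensemble, the resulting $k$-dimensional iterative bound locates the belief propagation threshold to within $\exp(-\sqrt k/100)$ once $k$ is large.

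## I. INTRODUCTION

Density evolution (DE) decides whether an LDPC ensemble is decodable under belief propagation (BP) by tracking an entire probability law [1]. Finite-dimensional bounds replace this law by a few numbers and still give rigorous guarantees. One-dimensional bounds use the soft bit value [2], the Bhattacharyya parameter [3], or the mutual information [4], [5]. Jiang *et al.* [6] studied information combining under an additional moment constraint.

Wang, Kulkarni, and Poor [7] gave an $m$-dimensional bound for $\mathbb Z_m$ codes, a two-dimensional bound for binary codes, and a non-iterative bound. The last states that, among binary symmetric-output channels with a given soft bit value, the binary symmetric channel (BSC) is the worst for every code [7, Thms. 8, 9]. Roozbehani and Polyanskiy [8] expressed this extremality in the less noisy order. It was noted in [7, Sec. V-C] that a uniform optimizer generally ceases to exist in higher dimensions.

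Arbitrarily tight bounds can be obtained by quantization. Degrading or upgrading a channel to $L$ outputs [9] costs $\Theta(L^{-2/(m-1)})$ in mutual information in the worst case [10]–[12]. Gu, Roozbehani, and Polyanskiy [13] quantize binary channels in the less noisy order by matching one moment on each interval, and Gu [14] uses less noisy quantization in computer-assisted proofs. To our knowledge, no rate better than a power law was known.

We find the optimal trade-off between dimension and tightness: the order of the exponent for every $m$ (Theorem 1), and its exact leading constant for $m=2$ (Theorem 3). For binary channels, suitable noise measures do have uniform optimizers in every odd dimension (Theorem 2). Theorem 4 shows that the accuracy survives an unbounded number of binary BP iterations. The approximation tools are classical: Markov–Krein representations [15], the rational approximation nodes of Newman and Ganelius [16], [17], and the Borsuk–Ulam method for widths [18].

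Sections II and III contain definitions and known facts. Section IV treats $\mathbb Z_m$ codes. Sections V and VI give the non-iterative and iterative binary bounds. Section VII compares the results with earlier ones, and Section VIII states what remains open. The longer proofs are in the appendices.

## II. FORMULATION

Logarithms are natural. Dimension counts real numbers; numerical precision is not considered.

### A. Symmetric Channels

An $m$-ary-input/symmetric-output (MI-SO) channel on $\mathbb Z_m$ is a probabilistic combination of $m$-ary symmetric channels (MSCs) whose parameter is shown to the receiver [7, App. I]. For $m=2$ it is called BI-SO. Other channels can be symmetrized by a random coset shift [7, Sec. II-A].

We identify an MI-SO channel $W$ with the law of its posterior vector $\mathbf P=(P_0,\dots,P_{m-1})$ under the uniform input $\mathbf u$. These are exactly the laws on the simplex that are invariant under cyclic shifts. An MSC is the uniform law on one orbit. The useless channel is $\mathsf U$ and the noiseless channel is $\mathsf N$.

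Let $I(\mathbf q;W)$ be the mutual information under the input law $\mathbf q$, and let $I(W)=I(\mathbf u;W)$ be the capacity. With $\phi(s)=s\log s$, symmetry gives
$$I(\mathbf q;W)=I(W)-\mathsf E_W\,\phi(m\,\mathbf q\cdot\mathbf P).\tag{1}$$

### B. The Less Noisy Order

Let $X\sim\mathbf q$, and let $h$ be a real function of $X$ with mean zero. Its residual and explained variances given the output are
$$G_W(\mathbf q,h)=m\,\mathsf E_W\sum_{x<x'}\frac{q_xq_{x'}(h_x-h_{x'})^2P_xP_{x'}}{\mathbf q\cdot\mathbf P},\qquad
F_W(\mathbf q,h)=m\,\mathsf E_W\frac{(\sum_xq_xh_xP_x)^2}{\mathbf q\cdot\mathbf P}.\tag{2}$$
Their sum is $\operatorname{Var}h(X)$.

*Definition 1:* Write $V\preceq W$ if $G_V\ge G_W$, or equivalently $F_V\le F_W$, for all $(\mathbf q,h)$.

Since $F_W$ is a $\chi^2$-divergence between output laws, this is the less noisy order [19, Thm. 1]. It holds if and only if $I(\mathbf q;W)-I(\mathbf q;V)$ is concave in $\mathbf q$ [20]. It is implied by degradation.

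*Definition 2:* A *$k$-dimensional bound* consists of

- a noise measure $M$ from MI-SO channels to $\mathbb R^k$, continuous in total variation;
- MI-SO channels $W^-$ and $W^+$, depending only on $M(W)$, with $W^-\preceq W\preceq W^+$ for every $W$.

Its *gap* is $\sup_W[I(W^+)-I(W^-)]$. Its two *one-sided losses* are $\sup_W|I(W^\pm)-I(W)|$. The infimum of the gap over all $k$-dimensional bounds is $\Delta_m(k)$.

### C. Binary Noise Measures

Index a BSC with crossover probability $p$ by $\alpha=4p(1-p)$, and call it $B_\alpha$. A BI-SO channel is then a law of $\alpha$ on $[0,1]$. Its soft bit value is $SB=\mathsf E\alpha$, and its Bhattacharyya parameter is $CB=\mathsf E\sqrt\alpha$. For $0<\beta\le1$ put
$$f_\beta(\alpha)=\frac{\alpha}{\alpha+\beta(1-\alpha)},\qquad S_W(\beta)=\mathsf E_Wf_\beta(\alpha).$$
Under the prior $(t,1-t)$ with $\beta=4t(1-t)$, the residual variance of $X$ is $\beta S_W(\beta)/4$. Hence
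$$V\preceq W\iff S_V\ge S_W\ \text{ on }(0,1].$$
Integration for a single BSC, followed by averaging, gives
$$CB(W)=\int_0^1S_W\,d\omega,\qquad d\omega=\frac{d\beta}{\pi\sqrt{\beta(1-\beta)}},\tag{3}$$
$$\log2-I(W)=\int_0^1S_W\,w\,d\beta,\qquad w=\frac1{2\sqrt{1-\beta}\,(1+\sqrt{1-\beta})}\ge\frac14.\tag{4}$$

## III. THE SUPPORT TREE CHANNEL & EXISTING RESULTS

### A. Density Evolution

Let $\lambda(x)=\sum\lambda_ix^{i-1}$ and $\rho(x)=\sum\rho_ix^{i-1}$ be edge-degree polynomials with $\lambda(0)=\rho(0)=0$. Write $\circledast$ and $\boxplus$ for combining at a variable node and a check node. For a channel $A$, set $\lambda(A)=\sum\lambda_iA^{\circledast(i-1)}$ and $\rho(A)=\sum\rho_iA^{\boxplus(i-1)}$. The support tree channels are
$$W^{(0)}=\mathsf U,\qquad W^{(l+1)}=T_WW^{(l)},\qquad T_WA=W\circledast\lambda(\rho(A)).$$
We call $W$ *decodable* if all pairwise Bhattacharyya parameters of $W^{(l)}$ tend to zero.

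For binary channels we use the following facts [1], [3], [7]. The parameter $CB$ is multiplicative under $\circledast$, and $1-\alpha$ is multiplicative under $\boxplus$. Moreover,
$$CB(T_WA)\le CB(W)\,\lambda\big(\rho'(1)\,CB(A)\big).\tag{5}$$
Every decodable $W$ satisfies the stability condition $\lambda_2\rho'(1)CB(W)\le1$.

The function $J_A(\beta)=(1-S_A(\beta))/\beta$ is nonincreasing. Direct substitution shows that
$$J_{A\boxplus B_a}(\beta)=(1-a)\,J_A\big(\beta+a(1-\beta)\big).\tag{6}$$

### B. Channel Replacement

The next lemma collects standard facts; compare [7, Thm. 9] and [8].

*Lemma 1:* Let $V\preceq W$ and $\gamma=I(W)-I(V)$. Consider a composite channel $X\mapsto(R,Y)$ in which $Y$ is the output of $W$ on an input $X'$ and is independent of $(X,R)$ given $X'$.

(a) Replacing $W$ by $V$ lowers the composite channel in the order $\preceq$, and it does not decrease any pairwise Bhattacharyya parameter.

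(b) If $X'$ is uniform, the replacement decreases $I(X;R,Y)$ by at most $\gamma$.

(c) For all $\mathbf q$, $0\le I(\mathbf q;W)-I(\mathbf q;V)\le m\gamma$.

*Proof:* (a) The residual variance of $h(X)$ given $(R,Y)$ equals its residual variance given $(R,X')$ plus $\mathsf E\,G_W(\mathbf q_R,h_R)$. Here $\mathbf q_R$ is the law of $X'$ given $R$, and $h_R$ is the centered function $\mathsf E[h(X)\mid R,X']$. This proves the first claim. The identity
$$\sqrt{ab}=\int_0^1\frac{ab}{ta+(1-t)b}\,d\omega(t)$$
expresses each Bhattacharyya parameter as a positive integral of residual variances, which proves the second.

(b) The function $\psi(\mathbf q)=I(\mathbf q;W)-I(\mathbf q;V)$ is concave and nonnegative. The decrease equals $\mathsf E\psi(\mathbf q_R)-\mathsf E\psi(\mathbf q_{R,X})\le\psi(\mathbf u)$.

(c) We have $\mathbf u=\mathbf q/m+(1-1/m)\mathbf q'$ for an input law $\mathbf q'$, so $\psi(\mathbf u)\ge\psi(\mathbf q)/m$. ∎

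Thus $T_WA$ is monotone in both $W$ and $A$, and decodability is monotone in $W$.

*Note:* No weaker order gives the conclusion of [7, Thm. 9], which compares $CB$ for every randomized mapper. If a bit selects the input law $\mathbf q(1\pm\epsilon h)$, then $1-CB=\epsilon^2F_W(\mathbf q,h)/2+o(\epsilon^2)$. Definition 2 therefore covers all bounds of that universal kind.

## IV. $\mathbb Z_m$ LDPC CODES

### A. The Optimal Trade-Off

*Theorem 1:* For every $m\ge2$ there are $c_m,C_m>0$ such that, for all large $k$,
$$\exp\big(-C_mk^{1/(2m-2)}\big)\le\Delta_m(k)\le\exp\big(-c_mk^{1/(2m-2)}\big).$$
The upper bound is achieved with $M$ linear and with $W^\pm$ combinations of at most $k+2$ MSCs. The lower bound holds for each one-sided loss.

*Proof:* The lower bound is proved in Appendix I. For the upper bound, take $n$ large and $\delta=2^{-n}$. Implied constants depend only on $m$.

*1) Removing small probabilities:* Let $W_\delta$ be $W$ with its output replaced, with probability $\delta$, by an independent sample of the output law. Its posterior is $(1-\delta)\mathbf P+\delta\mathbf u$. Let $W^\delta$ be $W$ together with a genie that announces $X$ whenever $P_X<\delta$.

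Both channels are MI-SO, their laws are linear in that of $W$, and $W_\delta\preceq W\preceq W^\delta$. All their posterior coordinates lie in $\{0\}\cup[\delta/m,1]$. Their capacities differ from $I(W)$ by $O(n\delta)$. For $W_\delta$ this follows from the continuity bound for entropy. For $W^\delta$ it holds because the genie speaks with probability at most $m\delta$.

*2) The noise measure:* Partition these posteriors into cells by recording, for each coordinate, either that it is zero or which interval $(2^{-j-1},2^{-j}]$ contains it. The largest coordinate is at least $1/m$, so there are $O(n^{m-1})$ cells.

Let $M(W)$ list the integrals over each cell, under $W_\delta$ and $W^\delta$, of all monomials in $P_1,\dots,P_{m-1}$ of degree at most $n+2$. Its dimension is $k=O(n^{2m-2})$.

*3) Matching moments:* Fix a positive $\mathbf q$ and a cell with upper corner $\mathbf c$. On this cell, $s=1-\mathbf q\cdot\mathbf P/\mathbf q\cdot\mathbf c$ lies in $[0,1/2]$. Therefore
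$$\frac{1-\delta}{\mathbf q\cdot\mathbf P}\le\frac1{\mathbf q\cdot\mathbf c}\sum_{i=0}^ns^i\le\frac1{\mathbf q\cdot\mathbf P}.$$
The numerators in (2) are nonnegative quadratic polynomials in $\mathbf P$. So any channels $A,A'$ supported on the cells and having equal cell moments satisfy
$$F_{A'}\ge(1-\delta)F_A,\qquad G_{A'}\ge(1-\delta)G_A.\tag{7}$$

*4) The bounding channels:* By Carathéodory's theorem, there are combinations $A^-$ and $A^+$ of at most $k+1$ MSCs, supported on the cells, that have the cell moments of $W_\delta$ and $W^\delta$, respectively. Fix one choice for each value of $M$, and set
$$W^-=(1-\delta)A^-+\delta\mathsf U,\qquad W^+=(1-\delta)A^++\delta\mathsf N.$$
Since $F_{\mathsf U}=G_{\mathsf N}=0$, applying (7) in both directions gives
$$(1-2\delta)W_\delta+2\delta\mathsf U\preceq W^-\preceq W_\delta\preceq W\preceq W^\delta\preceq W^+\preceq(1-2\delta)W^\delta+2\delta\mathsf N.\tag{8}$$
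The gap is thus $O(n2^{-n})$. Taking $n$ as large as the dimension permits proves the claim. ∎

### B. Non-Iterative and Iterative Bounds

Relation (8) and Lemma 1 give the following.

*Corollary 1:* For every $\mathbb Z_m$ ensemble, decodability of $W^-$ implies that of $W$. Conversely, $W^-$ is decodable whenever $(1-2\delta)W_\delta+2\delta\mathsf U$ is, where $\delta=\exp(-\Omega(k^{1/(2m-2)}))$.

*Corollary 2:* Take a bound with gap $\Delta$, and define $A_0^\pm=\mathsf U$ and $A_{l+1}^\pm=(T_WA_l^\pm)^\pm$. Then $A_l^-\preceq W^{(l)}\preceq A_l^+$ and
$$|I(A_l^\pm)-I(W^{(l)})|\le\Delta\sum_{j<l}\big(\lambda'(1)\rho'(1)\big)^j.$$
For a fixed ensemble, dimension $O((l+\log(1/\epsilon))^{2m-2})$ therefore brackets $l$ iterations of DE within $\epsilon$.

*Proof:* One iteration has $\lambda'(1)\rho'(1)$ incoming channels on average, each with a uniform input. Replace them one at a time, apply Lemma 1(a) and (b), and induct on $l$. ∎

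## V. NON-ITERATIVE BOUNDS ON BI-SO CHANNELS

### A. Exact Extremal Channels

Fix $n\ge0$ and $\beta_1,\dots,\beta_n>0$. Put $k=2n+1$ and
$$Q(\alpha)=\prod_{j=1}^n\big(\alpha+\beta_j(1-\alpha)\big),\qquad M(W)=\Big(\mathsf E_W\frac{\alpha^i}{Q(\alpha)^2}\Big)_{i=1}^{k}.\tag{9}$$
Since $Q(0)\ne0$ and $\mathsf E[Q^2/Q^2]=1$, the vector $M(W)$ also determines $\mathsf E[1/Q^2]$. It therefore determines $\mathsf E[g/Q^2]$ for every polynomial $g$ of degree at most $k$.

*Theorem 2:* Each nonempty class $\{W:M(W)=\mathbf v\}$ contains channels $W^-$ and $W^+$ such that $W^-\preceq W\preceq W^+$ for every member $W$. The channel $W^-$ combines at most $n+1$ BSCs. The channel $W^+$ combines $\mathsf N$, $\mathsf U$, and at most $n$ other BSCs.

Consequently, for any ensemble, all members are decodable if and only if $W^-$ is, and some member is decodable if and only if $W^+$ is.

*Proof:* We use the classical Gauss and Lobatto representations [15, Ch. II]. Every finite positive measure on $[0,1]$ shares its moments of orders $0,\dots,2n+1$ with

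- a positive measure having at most $n+1$ atoms, and
- a positive measure having at most $n$ atoms besides $0$ and $1$.

Apply these to $Q^{-2}dW$ and multiply the results by $Q^2$. This gives two members of the class, which we call $W^-$ and $W^+$.

Choose a polynomial $R$ of degree $2n+2$ that vanishes at the atoms. For $W^-$, take the square of a polynomial with all roots in $[0,1]$. For $W^+$, take $\alpha(1-\alpha)$ times such a square. In both cases $R\ge0$ on $[0,1]$.

For $\beta<1$, put $c=\beta/(1-\beta)$, so that $f_\beta=\alpha/((1-\beta)(\alpha+c))$. With
$$a=-\frac{c\,Q(-c)^2}{(1-\beta)R(-c)},$$
the function $f_\beta Q^2-aR/(\alpha+c)$ has no pole at $-c$. It is thus a polynomial of degree at most $k$. For every member $W$, it follows that
$$S_W(\beta)-S_{W^\pm}(\beta)=a\,\mathsf E_W\frac{R}{(\alpha+c)Q^2}.$$
For $W^-$ we have $R(-c)>0$, so $a\le0$. For $W^+$ we have $R(-c)<0$, so $a\ge0$. The case $\beta=1$ follows by continuity. ∎

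For $n=0$, the measure $M$ is $SB$, the channel $W^-$ is a BSC, and $W^+$ is an erasure channel. This recovers [7, Thm. 8] and the outer bound of [2].

### B. The Sharp Exponent

*Theorem 3:* As $k\to\infty$,
$$\Delta_2(k)=\exp\big(-\pi\sqrt{2k}+O(\log k)\big),$$
and the lower bound holds for each one-sided loss. For $k=2n+1$, the upper bound is achieved by (9) with
$$\beta_j=n^2\exp\big(2\pi(\sqrt j-\sqrt n)\big).\tag{10}$$
With this choice, every BI-SO channel $W$ also satisfies
$$W^-\succeq W\boxplus B_\delta,\qquad\delta=\exp\big(-\pi\sqrt{k/2}+O(\log k)\big),\tag{11}$$
where $\delta$ depends only on $k$.

The lower bound is proved in Appendix I and the rest in Appendix II.

## VI. AN ITERATIVE BOUND ON BI-SO CHANNELS

The estimate of Corollary 2 grows with $l$, and the number of iterations is unbounded near a threshold. For binary codes this dependence can be removed.

Use (9) and (10), and run the $k$-dimensional recursion
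$$A_0=\mathsf U,\qquad A_{l+1}=(T_{W^-}A_l)^-.$$
*Accept* $W$ if, for some $l$, the value $z=CB(A_l)$ satisfies $z=0$ or $CB(W^-)\lambda(\rho'(1)z)<z$. The test sees $W$ only through $M(W)$.

*Theorem 4:* Every accepted channel is decodable. Conversely, let $k\ge k_0(\lambda,\rho)$ be odd and put $\epsilon=\exp(-\sqrt k/100)$. If $W$ has a decodable degraded version $V$ with
$$SB(V)-SB(W)\ge\epsilon,$$
then $W$ is accepted.

The first statement follows from $A_l\preceq W^{(l)}$ and (5), because $\lambda(\rho'(1)z)/z$ is nondecreasing in $z$. The second is proved in Appendix III.

*Corollary 3:* Consider any binary ensemble and any continuous family of BI-SO channels ordered by degradation. Dimension $O(\log^2(1/\epsilon))$ suffices to locate the BP threshold, measured in $SB$, within $\epsilon$.

The proof of Theorem 4 shows that adding noise $\epsilon^{O(1)}$ to every message moves the threshold by at most $\epsilon$. A related scaling question, for saturated decoders, was raised in [21].

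## VII. PERFORMANCE COMPARISONS

| Method | Size | Worst-case capacity loss |
|---|---|---|
| Optimal degrading or upgrading [10]–[12] | $L$ outputs | $\Theta(L^{-2/(m-1)})$ |
| Averaging $\alpha$ on intervals [13], $m=2$ | $L$ intervals | $\Omega(L^{-2})$ |
| Theorem 1 | dimension $k$ | $\exp(-\Theta(k^{1/(2m-2)}))$ |
| Theorem 3, $m=2$ | dimension $k$ | $\exp(-\pi\sqrt{2k}+O(\log k))$ |

For the second row, note that
$$I(B_\alpha)=\sum_{j\ge1}\frac{(1-\alpha)^j}{2j(2j-1)}$$
has second derivative at least $1/6$. When $\alpha$ is uniform, averaging on $L$ intervals thus loses at least $1/(144L^2)$.

The channels in the last two rows have at most $m(k+2)$ outputs. A loss of $\epsilon$ therefore requires only $O(\log^{2m-2}(1/\epsilon))$ outputs, where degradation requires on the order of $\epsilon^{-(m-1)/2}$.

## VIII. CONCLUSIONS

The optimal gap of a $k$-dimensional bound has been found up to the constant in the exponent for every $m$, and up to a polynomial factor for $m=2$. For binary ensembles, root-exponential accuracy holds for the BP threshold itself.

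Three limitations remain. For $m\ge3$, the exact constant is open, as is an analogue of Theorem 4 free of the number of iterations. Our converses concern comparisons valid for all codes and do not exclude better bounds for one fixed ensemble. Finally, the conjecture of [7, Sec. VII] on a tight outer bound in terms of $CB$ alone is not settled here.

## APPENDIX I. THE LOWER BOUNDS IN THEOREMS 1 AND 3

Put $\kappa(s)=\log\coth(|s|/2)$. This function is even, decreases in $|s|$, and decays exponentially. Its integral over $\mathbb R$ is $\pi^2/2$.

*Lemma 2:* Let $r_1,\dots,r_K>0$ be distinct, where $K\ge2$, and let $\theta\in[1-1/K,1]$. Put
$$\Pi_i=\exp\sum_{l\ne i}\kappa(\log r_i-\log r_l).$$
The $(i,j)$ entry of the inverse of the matrix $(1/(r_i+\theta r_j))$ has modulus at most $6\sqrt{r_ir_j}\,\Pi_i\Pi_j$.

*Proof:* By Cauchy's formula, the entries have moduli, up to transposition,
$$\frac{\prod_l(r_i+\theta r_l)\prod_{l\ne i}(r_l+\theta r_j)}{\theta^{K-1}\prod_{l\ne i}|r_i-r_l|\prod_{l\ne j}|r_j-r_l|}.$$
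At $\theta=1$ this equals $4r_ir_j\Pi_i\Pi_j/(r_i+r_j)\le2\sqrt{r_ir_j}\,\Pi_i\Pi_j$. The numerator increases with $\theta$, and $\theta^{1-K}<3$. ∎

In both proofs below, fix a $k$-dimensional bound with one of its one-sided losses at most $\gamma\in(0,1]$. Two channels with equal $M$ are then comparable, in the same direction, to a common channel whose capacity is within $\gamma$ of each.

*Proof for Theorem 1:* Let $n\ge2$ be the least integer with $n^{2m-2}\ge m(k+2)$. Consider the grid $\Gamma=\{e^{l/n}:l\in\mathbb Z,\ |l|\le n^2\}$. Let $\mathcal A$ be the set of posteriors all of whose ratios $P_x/P_{x'}$ lie in $\Gamma$.

The set $\mathcal A$ is shift-invariant and has at least $n^{2m-2}$ points, hence at least $k+2$ orbits. The shift-invariant signed measures $\nu$ on $\mathcal A$ with total mass zero thus form a space of dimension at least $k+1$. On the sphere $\|\nu\|_1=2$, the positive and negative parts $\nu_\pm$ are MI-SO channels. By the Borsuk–Ulam theorem, some such $\nu$ has $M(\nu_+)=M(\nu_-)$.

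For nonnegative vectors $\mathbf q$, define
$$g(\mathbf q)=\int\phi(\mathbf q\cdot\mathbf P)\,d\nu.$$
Since $\int\mathbf P\,d\nu=0$, the function $g$ is homogeneous of degree one. Equation (1) and Lemma 1(c) give $|g(\mathbf q)|\le2\gamma\|\mathbf q\|_1$.

Let $q_0\in[e^{-n},e^n]$, and let the other entries lie in $[0,1]$. For $j\ge2$,
$$\partial_{q_0}^jg=(-1)^j(j-2)!\int\frac{P_0^j}{(\mathbf q\cdot\mathbf P)^{j-1}}\,d\nu.$$
In particular, $|\partial_{q_0}^{m+1}g|\le e^{O(n)}$ whenever $q_0\ge e^{-n}$. Comparing the $m$th derivative with the $m$th forward difference of step $t\le1$ gives $|\partial_{q_0}^mg|\le e^{O(n)}(\gamma t^{-m}+t)$. The choice $t=\gamma^{1/(m+1)}$ yields
$$\Big|\int\frac{P_0^m}{(\mathbf q\cdot\mathbf P)^{m-1}}\,d\nu\Big|\le e^{O(n)}\gamma^{1/(m+1)}.\tag{12}$$

For positive $D_1,\dots,D_{m-1}$, Feynman's identity states that $\prod_xD_x^{-1}$ is the average of $(\sum_xt_xD_x)^{-(m-1)}$ over uniformly distributed probability vectors $(t_x)$. Apply it with $D_x=P_x+a_xP_0$ and $a_x\in\Gamma$. Then (12) gives
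$$\Big|\int P_0\prod_{x=1}^{m-1}\frac1{P_x/P_0+a_x}\,d\nu\Big|\le e^{O(n)}\gamma^{1/(m+1)}\qquad\text{for all }(a_x)\in\Gamma^{m-1}.$$
These integrals are obtained by applying the $(m-1)$th tensor power of the Cauchy matrix of $\Gamma$ to the masses of $P_0\,d\nu$.

On this grid, $\log\Pi_i\le2\sum_{l\ge1}\kappa(l/n)\le n\pi^2/2$. By Lemma 2, the inverse of the tensor power has entries at most $e^{O(n)}$. Also $P_0\ge e^{-n}/m$ on $\mathcal A$. Therefore
$$2=\|\nu\|_1\le e^{O(n)}\gamma^{1/(m+1)}.$$
Since $n=O(k^{1/(2m-2)})$, the claim follows. ∎

*Proof for Theorem 3:* Put $K=k+1$, $v_l=\pi\sqrt{2l}$, and $r_l=e^{v_l-v_K}$ for $1\le l\le K$. For $\nu\in\mathbb R^K$ with $\|\nu\|_1=1$, let $W_\nu$ have mass $\max(\nu_l,0)$ at $\alpha=r_l/(1+r_l)$ and its remaining mass at $0$.

By the Borsuk–Ulam theorem, some $\nu$ has $M(W_\nu)=M(W_{-\nu})$. By (4), the difference
$$D(\beta)=S_{W_\nu}(\beta)-S_{W_{-\nu}}(\beta)=\sum_l\frac{\nu_lr_l}{r_l+\beta}$$
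satisfies $\int_0^1|D|\,d\beta\le8\gamma$. Averaging over $\theta\in[1-1/K,1]$ produces a $\theta$ with
$$\sum_jr_j|D(\theta r_j)|\le8K^2\gamma.$$
The monotonicity of $\kappa$ gives
$$\log\Pi_i\le\int_0^\infty\kappa(\pi\sqrt{2y}-v_i)\,dy=\frac1{\pi^2}\int_0^\infty\kappa(v-v_i)\,v\,dv\le\frac{v_i}2+O(1).$$
Thus $\Pi_i=O(e^{v_K/2}\sqrt{r_i})$, and Lemma 2 yields
$$|\nu_i|\,r_i\le O(e^{v_K})\,r_i\sum_jr_j|D(\theta r_j)|.$$
Dividing by $r_i$ and summing over $i$ gives $1\le O(K^3e^{v_K}\gamma)$. Finally, $v_K=\pi\sqrt{2k}+O(1)$. ∎

## APPENDIX II. THE UPPER BOUND IN THEOREM 3

It suffices to treat $k=2n+1$. Put $x_j=\sqrt{\beta_j}$ and
$$H(x)=\prod_{j=1}^n\Big(\frac{x-x_j}{x+x_j}\Big)^2,\qquad b(\beta)=H(\sqrt\beta).$$

*Lemma 3:* If $M(W)=M(W')$, then $|S_W-S_{W'}|\le2b\,(2-S_W-S_{W'})$ on $(0,1]$.

*Proof:* Let $r=\alpha/(1-\alpha)$, so that $1-f_\beta=\beta/(r+\beta)$. Define $C(r)=(H(x)+H(-x))/2$, where $x^2=-r$. This is a polynomial in $r$ of degree at most $2n$, divided by $\prod_j(r+\beta_j)^2$.

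For $r\in[0,\infty]$, the number $x$ is imaginary or infinite, so $|C(r)|\le1$. If $\beta$ is not one of the $\beta_j$, then $C(-\beta)=(b+1/b)/2\ge1/(2b)$. The function
$$\frac{\beta}{r+\beta}\Big(1-\frac{C(r)}{C(-\beta)}\Big)$$
has no pole at $r=-\beta$. It therefore equals $g(\alpha)/Q(\alpha)^2$ with $\deg g\le2n$, and it has the same mean under $W$ and $W'$. It differs from $1-f_\beta$ by at most $2b(1-f_\beta)$. This proves the claim, the points $\beta_j$ following by continuity. ∎

*Lemma 4:* For the nodes (10) and all $\beta\in(0,1]$,
$$\beta\,b(\beta)\le\zeta,\qquad\text{where }\zeta=\exp\big(-2\pi\sqrt n+O(\log n)\big).$$

*Proof:* Put $\sqrt\beta=e^{-s}$ and $\Lambda=\pi\sqrt n-\log n$. Then
$$-\tfrac12\log b=\sum_j\kappa\big(\pi\sqrt j-(\Lambda-s)\big).$$
If $s\ge\Lambda$, the claim follows from $b\le1$.

Otherwise, use $\tilde\kappa(v)=\kappa(\max(|v|,1/n))\le\kappa(v)$. Its maximum is $O(\log n)$, and its integral is $\pi^2/2-O(n^{-1}\log n)$. Comparing a unimodal sum with its integral gives
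$$-\tfrac12\log b\ge\frac2{\pi^2}\int_0^{\pi\sqrt n}\tilde\kappa\big(v-(\Lambda-s)\big)\,v\,dv-O(\log n).$$
Extend the integral to $\mathbb R$. The part $v<0$ is negative. The part $v>\pi\sqrt n$ is $O(1)$, since the argument of $\tilde\kappa$ exceeds $\log n$ there. By evenness, the full integral is $(\Lambda-s)\int\tilde\kappa$. Hence $-\frac12\log b\ge\Lambda-s-O(\log n)$, as required. ∎

By (4) and these two lemmas, the gap is at most
$$4\int_0^1\min(1,\zeta/\beta)\,w\,d\beta=O(\zeta\log(1/\zeta)).$$
Since $2\pi\sqrt n=\pi\sqrt{2k}+O(1)$, this is the stated upper bound.

For (11), take $\delta=2\sqrt\zeta$. Lemma 3 and $S_{W^-}\ge S_W$ give $J_{W^-}\ge(1-4b)J_W$, and $4b\le\delta$ on $[\delta,1]$. With $\beta'=\beta+\delta(1-\beta)\ge\max(\beta,\delta)$, equation (6) yields
$$J_{W^-}(\beta)\ge J_{W^-}(\beta')\ge(1-\delta)J_W(\beta')=J_{W\boxplus B_\delta}(\beta).\qquad∎$$

## APPENDIX III. PROOF OF THEOREM 4

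For BI-SO channels $A,A'$, write
$$\|A-A'\|_+=\int(S_A-S_{A'})_+\,d\omega.$$
This quantity obeys the triangle inequality and is jointly convex. By (3), it is at least $CB(A)-CB(A')$, with equality when $A\preceq A'$.

*Lemma 5:* For BI-SO channels $A,A',E$ and $t>0$, the following hold.

(a) $\|A\circledast E-A'\circledast E\|_+\le CB(E)\,\|A-A'\|_+$.

(b) $\|A\boxplus E-A'\boxplus E\|_+\le\int(S_A-S_{A'})_+(\beta)\,\mathsf P_E(\alpha<\beta)\,d\omega(\beta)$.

(c) If $A\preceq A'$, then
$$CB(A\boxplus E)-CB(A'\boxplus E)\ge\mathsf P_E(\alpha\le t)\big(CB(A)-CB(A')\big)-\sqrt t.$$

(d) If $A$ is degraded from $A'$ and $e=SB(A)-SB(A')$, then
$$S_A-S_{A'}\ge\beta e,\qquad S_{A\circledast E}-S_{A'\circledast E}\ge\beta e\,CB(E)^4.$$

(e) $\mathsf P_A(\alpha<t)\le1-S_A(\beta)+t/\beta$ and $\mathsf P_A(\alpha\le t)\ge1-S_A(\beta)-\beta/t$.

*Proof:* (a) Let $s_A$ be the law of the log-likelihood ratio $L$ given input $0$, weighted by $e^{-L/2}$. Its mass is $CB(A)$, and $s_{A\circledast E}=s_A*s_E$. A computation for a BSC, followed by averaging, gives
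$$\sigma_A(y):=\operatorname{sech}(y/2)\,S_A\big(\operatorname{sech}^2(y/2)\big)=\big(\operatorname{sech}(\cdot/2)*s_A\big)(y).$$
Moreover, $\|A-A'\|_+=\frac1{2\pi}\int_{\mathbb R}(\sigma_A-\sigma_{A'})_+\,dy$. The claim follows because $\sigma_{A\circledast E}=\sigma_A*s_E$.

(b) For $E=B_a$, use (6) and substitute $\beta'=\beta+a(1-\beta)$. The left side becomes
$$\int_a^1(S_A-S_{A'})_+(\beta')\sqrt{1-a/\beta'}\,d\omega(\beta').$$
Now average over $a$.

(c) Every component $B_a$ of $E$ contributes a nonnegative amount. For $a\le t$, use $CB(A\boxplus B_a)\ge CB(A)$ and $CB(A'\boxplus B_a)\le CB(A')+\sqrt a$.

(d) We have $1-f_\beta=\beta\sum_{j\ge1}(1-\beta)^{j-1}(1-\alpha)^j$. Each $(1-\alpha)^j$ is convex in the posterior, so degradation does not increase its mean. Keeping only $j=1$ proves the first inequality.

Next, $SB(A\circledast E)=\mathsf E_E[\alpha S_A(\alpha)]$. The $SB$ difference after combining with $E$ is thus at least $e\,\mathsf E_E\alpha^2\ge e\,CB(E)^4$. Apply the first inequality again.

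(e) Use $f_\beta\le\alpha/\beta$ and $1-f_\beta\le\beta/\alpha$. ∎

We now prove the second statement of Theorem 4. Implied constants depend only on $(\lambda,\rho)$, and $k$ is large. Put
$$\tau=\frac{\epsilon}{4\rho'(1)^2},\quad\xi=\frac1{\lceil\epsilon^{-3}\rceil},\quad t_1=\epsilon^{18},\quad t_2=\epsilon^{15},\quad t_3=\epsilon^{12},\quad\eta=\epsilon^{72}.$$
Since $\pi/\sqrt2>3/2$, the number $\delta$ in (11) satisfies $\sqrt\delta\le\epsilon^{75}$. Suppose that $W$ is not accepted. We will show that $V$ is not decodable.

*Step 1: Two nearby fixed points.* Lemma 5(d) and (3) give $CB(V)-CB(W)\ge\epsilon/2$. The stability condition for $V$ then gives $\lambda_2\rho'(1)CB(W)\le1-\epsilon/2$. By (11), $CB(W^-)\le CB(W)+\sqrt\delta$. For $0<z\le\tau$, it follows that
$$CB(W^-)\lambda(\rho'(1)z)\le\big(1-\epsilon/2+\rho'(1)\sqrt\delta+\epsilon/4\big)z<z.$$
Hence $CB(A_l)>\tau$ for all $l$.

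For $\theta\in[0,1]$, put $W_\theta=(1-\theta)V+\theta W$ and $T_\theta=T_{W_\theta}$. Define the noisy iteration
$$\tilde T_\theta A=(T_{W_\theta\boxplus B_\delta}A)\boxplus B_\delta.$$
This channel is degraded from $T_\theta A$, and its $CB$ is larger by at most $2\sqrt\delta$.

The sequence $\tilde T_\theta^{\,l}\mathsf U$ is monotone under degradation. It therefore converges weakly to a fixed point $Y_\theta$ [1, Ch. 4], and $Y_\theta$ improves with $\theta$. By (11) and induction, $A_l\succeq\tilde T_1^{\,l}\mathsf U$. So $CB(Y_\theta)\ge\tau$ for every $\theta$.

Both $CB(Y_\theta)$ and $S_{Y_\theta}(t_2)$ are nonincreasing in $\theta$ and lie in $[0,1]$. By the pigeonhole principle, there are $\theta$ and $\theta'=\theta-\xi$ for which $Y=Y_\theta$ and $Y'=Y_{\theta'}$ satisfy
$$d:=CB(Y')-CB(Y)\le2\xi,\qquad S_{Y'}(t_2)-S_Y(t_2)\le2\xi.$$
Define
$$z=CB(\rho(Y)),\quad z'=CB(\rho(Y')),\quad u=1-S_Y(t_2),\quad\mu=CB(W_\theta)\,\lambda'(z)\,\rho'(u).$$
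Lemma 5(b) gives $0\le z'-z\le\rho'(1)d$.

*Step 2: The factor $\mu$ is less than one.* The fixed-point equations give
$$CB(Y)\le CB(W_\theta)\lambda(z)+2\sqrt\delta,\qquad CB(Y')\ge CB(W_{\theta'})\lambda(z').$$
In particular, $\lambda(z)\ge\tau/2$. Subtracting, and using the convexity of $\lambda$, we obtain
$$d\ge\xi\epsilon\tau/4+CB(W_\theta)\lambda'(z)(z'-z)-2\sqrt\delta.$$

By Lemma 5(e), both $Y$ and $Y'$ have $\alpha\le t_3$ with probability at least $u-O(\xi)$. At a check node of degree $i$, replace the $i-1$ inputs one at a time. The other $i-2$ inputs combine to a channel that has $\alpha\le(i-2)t_3$ with probability at least $u^{i-2}-O(\xi)$. Lemma 5(c) then gives
$$z'-z\ge(\rho'(u)-O(\xi))\,d-O(\sqrt{t_3}).$$
Combining the last two displays,
$$(1-\mu+O(\xi))\,d\ge\xi\epsilon\tau/4-O(\epsilon^6)\ge\xi\epsilon\tau/5.$$
Since $0\le d\le2\xi$, we conclude that
$$\mu\le1-\epsilon\tau/20.\tag{13}$$

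*Step 3: Exact DE cannot escape.* Let $X_0=Y'$ and $X_{l+1}=T_{\theta'}X_l$. Since $T_{\theta'}Y'\succeq Y'$, we have $X_l\succeq Y'$ for all $l$. Hence $CB(\rho(X_l))\le z+O(\xi)$. We claim that, for all $l$,
$$\|Y-X_l\|_+\le\eta,\qquad S_Y\le S_{X_l}\ \text{ on }[t_1,1].\tag{14}$$
This holds for $l=0$ because $Y'\preceq Y$. Assume it for $l$.

Both $A=Y$ and $A=X_l$ satisfy $1-S_A(t_2)\le u$. By Lemma 5(e), $\mathsf P_A(\alpha<t_1)\le u+O(\xi)$. The value of $\alpha$ at the output of a check node is at least that of each input. Also, $(S_Y-S_{X_l})_+$ vanishes on $[t_1,1]$. Replacing inputs one at a time in Lemma 5(b) therefore gives
$$\|\rho(Y)-\rho(X_l)\|_+\le(\rho'(u)+O(\xi))\,\eta.$$
Doing the same at the variable nodes with Lemma 5(a), and using (13),
$$\|Y-T_\theta X_l\|_+\le2\sqrt\delta+(\mu+O(\xi))\,\eta\le\eta.\tag{15}$$
Since $X_{l+1}\preceq T_\theta X_l$, the first part of (14) holds for $l+1$.

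For the second part, put $D=S_Y-S_{T_\theta X_l}$. Since $\partial_\beta f_\beta=-f_\beta(1-f_\beta)/\beta$, we have $|D'(\beta)|\le1/(4\beta)$. If $D(\beta)\ge v$ with $0<v\le1/2$, then $D\ge v/2$ on $[\beta(1-v),\beta]$. The density of $\omega$ is at least $2/\pi$, so (15) forces $\beta v^2/\pi\le\eta$. Thus
$$D\le2\epsilon^{27}\quad\text{on }[t_1,1].$$

On the other hand, $E=\lambda(\rho(X_l))$ satisfies $CB(E)\ge CB(T_\theta X_l)\ge\tau-\eta\ge\tau/2$, by (15). For $\beta\ge t_1$, Lemma 5(d) gives
$$S_{X_{l+1}}-S_{T_\theta X_l}=\xi\,(S_{V\circledast E}-S_{W\circledast E})\ge\xi\,t_1\,\epsilon\,(\tau/2)^4=\Omega(\epsilon^{26}).$$
This exceeds $2\epsilon^{27}$, which completes the induction.

By (14), $CB(X_l)\ge\tau-\eta>0$ for all $l$. Since $V\preceq W_{\theta'}$ and $\mathsf U\preceq X_0$, we have $V^{(l)}\preceq X_l$. Hence $V$ is not decodable, a contradiction. ∎
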